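\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\core}{C_0^\infty(\Omega)}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title{Criticality theory of half-linear equations\\ with arbitrary potentials}
\author{Claude}
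\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the ground state alternative for nonnegative functionals
$$\Q(\vf)=\int_\Omega|\nabla\vf|_\A^p\dx+\langle V,|\vf|^p\rangle\qquad\vf\in\core,$$
for all $1<p<\infty$. The potential $V$ may be any locally integrable function, signed Radon measure, or distribution of order one. The principal part is merely measurable, and may be degenerate or singular. We show that $\Q$ is critical if and only if it has a null sequence, and if and only if its Euler--Lagrange equation has a unique positive supersolution. We also obtain the corresponding Hardy and Poincar\'e inequalities. In this generality the weights are only measurable, and ground states need not be locally integrable. For locally uniformly elliptic operators the weights can be taken continuous if $p\geq n$, or if $\Q$ is locally comparable to the $p$-Dirichlet integral. In particular, the additional regularity assumed so far for $p<2$ is unnecessary.

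\medskip
\noindent{\em Keywords.} Criticality, ground state, half-linear equations, hidden convexity, $p$-Laplacian, singular potentials.
\end{abstract}

\section{Introduction}
This paper concerns the ground state alternative for half-linear elliptic equations. Roughly speaking, a nonnegative energy functional either dominates a weighted $L^p$ norm, or degenerates along a single ray, which is spanned by the only positive supersolution of its Euler--Lagrange equation. For the $p$-Laplacian with a locally bounded potential this is due to Pinchover and Tintarev \cite{PT}. Pinchover and Regev \cite[Theorem~6.1]{PR} proved it for
$$\int_\Omega\big(\langle A(x)\nabla\vf,\nabla\vf\rangle^{p/2}+V|\vf|^p\big)\dx,$$
where $V\in L^\infty_\loc(\Omega)$, and the matrix $A$ is locally bounded, locally uniformly positive definite, and H\"older continuous if $p<2$.

The theory was later extended to Morrey potentials by Pinchover and Psaradakis \cite{PP}, to a Wolff class by Giri and Pinchover \cite{GP}, and to Finsler principal parts with a quantitative convexity property by Hou, Pinchover and Rasila \cite{HPR}. These works rest on the local Harnack inequality. For $p<2$ the arguments of \cite{PR,PP,HPR} also need locally bounded gradients; see \cite[Lemma~2.14]{H} for a recent formulation. The remark following the Main Theorem of \cite{PP} suggests that the resulting extra hypotheses might be nonessential.

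Less is known without the Harnack inequality. Jaye, Maz'ya and Verbitsky \cite{JMV} constructed positive solutions for distributional potentials satisfying two-sided form bounds. For $p=2$, singular potentials and abstract forms are treated in \cite{BOP,LP,S,TU}. The nonlinear theory of \cite{SZ} concerns convex functionals, whereas the functional above is in general not convex.

We consider the functional
\begin{equation}\label{Q}
\Q(\vf)=\Q_V(\vf):=\int_\Omega|\nabla\vf|_\A^p\dx+\langle V,|\vf|^p\rangle\qquad\vf\in\core,
\end{equation}
and the equation
\begin{equation}\label{eq}
-\dive\A(x,\nabla u)+V|u|^{p-2}u=0\quad\mbox{in }\Omega,
\end{equation}
where $|\cdot|_\A$ is a measurable family of norms. Our aim is to prove the alternative for every $1<p<\infty$, with no size or regularity condition on $V$ beyond one that gives \eqref{Q} a meaning (Theorem~\ref{main}). Local uniform ellipticity is replaced by an integrability condition with optimal exponents.

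In this generality weights have to be measurable rather than continuous, null sequences are normalized by medians rather than by $L^p$ norms, and \eqref{eq} is read as an equation for $\log u$. The classical formulation is in fact false for $p<n$, already for $V$ in weak $L^{n/p}$ (Example~\ref{ex1}). For locally uniformly elliptic operators, continuous weights and $L^p_\loc$ convergence are recovered for every $V$ if $p\geq n$, and under local form bounds if $p<n$ (Theorem~\ref{classical}). In particular, \cite[Theorem~6.1]{PR} holds as stated there for all $p$, measurable coefficients and Morrey potentials (Corollary~\ref{morrey}). This confirms the suggestion of \cite{PP} for the ground state alternative.

The paper is arranged as follows. Section~\ref{s2} fixes the setting, and Section~\ref{s3} recalls the Picone identity and the convexity of $\Q$ as a function of $|\vf|^p$. In Section~\ref{s4} we use this convexity to prove a compactness principle, which replaces the Harnack convergence principle and yields an Agmon--Allegretto--Piepenbrink (AAP) theorem. The Main Theorem is proved in Section~\ref{s5}, with no use of elliptic regularity. Section~\ref{s6} deals with continuous weights, and Section~\ref{s7} with sharpness.

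\section{Preliminaries}\label{s2}
Let $\Omega\subseteq\R^n$ be a domain, $n\geq2$, let $1<p<\infty$, and put $p'=p/(p-1)$. A {\em ball} is an open ball $B\Subset\Omega$. Integrals are taken over $\Omega$ unless otherwise indicated. We always assume the following.
\begin{itemize}
\item[(A)] $F:\Omega\times\R^n\to[0,\infty)$ is measurable in $x$. For a.e.\ $x$, the function $F(x,\cdot)$ is strictly convex and $C^1$, and $F(x,t\xi)=|t|^pF(x,\xi)$ for $t\in\R$.
\item[(E)] $\theta(x)|\xi|^p\leq F(x,\xi)\leq\Theta(x)|\xi|^p$, where $\theta>0$ and $\Theta,\ \theta^{-1/(p-1)}\in L^1_\loc(\Omega)$.
\item[(V)] $V$ is a real distribution of order at most one in $\Omega$.
\end{itemize}
Condition (V) says that $V$ acts on $C^1_0(\Omega)$, which contains $|\vf|^p$ for $\vf\in\core$. Occasionally we assume local uniform ellipticity:
\begin{itemize}
\item[(E$_0$)] $\Theta,\ \theta^{-1}\in L^\infty_\loc(\Omega)$.
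\end{itemize}
We suppress $x$, and write $|\xi|_\A=F(\xi)^{1/p}$ and $\A=p^{-1}\nabla_\xi F$. Then $|\cdot|_\A$ is a norm, and
\begin{equation}\label{holder}
\A(\xi)\cdot\xi=F(\xi),\qquad|\A(\xi)\cdot\zeta|\leq|\xi|_\A^{p-1}|\zeta|_\A .
\end{equation}
For the $(p,A)$-Laplacian, $F=\langle A\xi,\xi\rangle^{p/2}$, and (E) reads $|A|^{p/2},|A^{-1}|^{p'/2}\in L^1_\loc(\Omega)$. For any measurable vector field $X$ and set $S$, H\"older's inequality gives
\begin{equation}\label{L1}
\int_S|X|\dx\leq\Big(\int_SF(X)\dx\Big)^{1/p}\Big(\int_S\theta^{-1/(p-1)}\dx\Big)^{1/p'}.
\end{equation}
Also $|\A(X)|\leq\Theta^{1/p}|X|_\A^{p-1}$, so $\A(X)\in L^1_\loc$ whenever $F(X)\in L^1_\loc$.

Let $\T$ be the class of nonnegative Lipschitz functions $\vf$ with $\vf^p\in C^1_0(\Omega)$. Formula \eqref{Q} defines $\Q$ on $\T$. This class is closed under multiplication by positive constants and under
$$\vf\oplus\psi:=(\vf^p+\psi^p)^{1/p}.$$
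If $\vf\in\core$, then $|\vf|,\vf^\pm\in\T$, and $\Q(\vf)=\Q(|\vf|)=\Q(\vf^+)+\Q(\vf^-)$.

\begin{lemma}\label{approx}
Every $\vf\in\T$ is the uniform limit of nonnegative $\vf_k\in\core$ with $\Q(\vf_k)\to\Q(\vf)$.
\end{lemma}
\begin{proof}
Take a smooth $g\geq0$ with $g(t)=0$ for $t\leq1/2$ and $g(t)=t$ for $t\geq1$. Since $\vf$ is $C^1$ where it is positive, $\vf_\ve:=\ve g(\vf/\ve)\in C^1_0(\Omega)$. This function differs from $\vf$ only on $\{0<\vf<\ve\}$, where the gradients of $\vf^p$ and $\vf_\ve^p$ are $O(\ve^{p-1})$. Thus $\vf_\ve^p\to\vf^p$ in $C^1$, and $\nabla\vf_\ve\to\nabla\vf$ boundedly a.e. Hence $\Q(\vf_\ve)\to\Q(\vf)$. It remains to mollify $\vf_\ve$.
\end{proof}

The product $Vu^{p-1}$ need not make sense. We therefore divide \eqref{eq} by $u^{p-1}$ and use the Riccati form of the equation, as in \cite{JMV}.

\begin{definition}\label{defsol}
Let $u=e^f$, where $f\in W^{1,1}_\loc(\Omega)$ and $F(\nabla f)\in L^1_\loc(\Omega)$. Consider the distribution
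$$\mu_u:=-\dive\A(\nabla f)-(p-1)F(\nabla f)+V .$$
We call $u$ a {\em positive supersolution} of \eqref{eq} if $\mu_u\geq0$, and a {\em positive solution} if $\mu_u=0$. Note that $\mu_{cu}=\mu_u$ for $c>0$. Uniqueness is always understood modulo such factors.
\end{definition}

\begin{lemma}\label{weak}
Assume {\rm(E$_0$)} and $V\in L^1_\loc(\Omega)$. Let $0\leq u\in W^{1,p}_\loc(\Omega)$, $u\neq0$, and $Vu^{p-1}\in L^1_\loc(\Omega)$. Then $u$ is a weak (super)solution of \eqref{eq} in the usual sense if and only if it is a positive (super)solution in the sense of Definition~\ref{defsol}.
\end{lemma}
\begin{proof}
By mollification, both formulations admit bounded nonnegative $W^{1,p}$ test functions with compact support. Let $0\leq\rho\in C^1_0(\Omega)$. If $u$ is a weak supersolution, test with $\rho(u+\ve)^{1-p}$. For $f_\ve=\log(u+\ve)$ we get
$$\int\Big(\A(\nabla f_\ve)\cdot\nabla\rho-(p-1)F(\nabla f_\ve)\rho+V\Big(\frac u{u+\ve}\Big)^{p-1}\rho\Big)\dx\geq0 .$$
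The choice $\rho=\eta^p$ and Young's inequality bound $\nabla f_\ve$ in $L^p_\loc$. As $f_\ve$ stays bounded on a set of positive measure, the Poincar\'e inequality gives $f=\log u\in W^{1,p}_\loc$. Since $|\nabla f_\ve|\leq|\nabla f|$, dominated convergence yields $\mu_u\geq0$.

Conversely, let $u=e^f$ be as in Definition~\ref{defsol}, and put $u_N=\min\{u,N\}$. Then
$$\langle\mu_u,\rho u_N^{p-1}\rangle=\int u_N^{p-1}\big(\A(\nabla f)\cdot\nabla\rho+V\rho\big)\dx-(p-1)N^{p-1}\int_{\{u>N\}}F(\nabla f)\rho\dx .$$
The last term is $O(1/N)$, and the first tends to $\int(\A(\nabla u)\cdot\nabla\rho+Vu^{p-1}\rho)\dx$. For solutions, both arguments hold with equalities.
\end{proof}

\begin{definition}
The potential $V$ is {\em diffuse} if $V=V_0+\dive G$, where $V_0\in L^1_\loc(\Omega)$ and $G$ is a measurable vector field with $|G\cdot\xi|\leq g|\xi|_\A$ for all $\xi$ and some $g\in L^{p'}_\loc(\Omega)$.
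\end{definition}
All locally integrable potentials are diffuse. Under (E$_0$), so are the elements of $W^{-1,p'}_\loc(\Omega)$, and the signed Radon measures which do not charge sets of zero $p$-capacity \cite{BGO}.

For a ball $B$ we denote the median of $|v|$ by
$$M_B(v):=\inf\big\{s\geq0:\ |\{x\in B:|v(x)|>s\}|\leq|B|/2\big\}.$$
It is positively homogeneous. If $v=0$, $v=\infty$, or $v=e^f$ with $f\in W^{1,1}(B)$, then
\begin{equation}\label{median}
v_k\to v\mbox{ a.e.\ in }B\quad\Longrightarrow\quad M_B(v_k)\to M_B(v).
\end{equation}
Indeed, in the last case this could fail only if $f$ omitted an interval of values and lay on each side of it on half of $B$. A truncation of $f$ would then be nonconstant with zero gradient.

\begin{definition}
We write $\Q\geq0$ if $\Q$ is nonnegative on $\core$, and hence on $\T$. Such a functional is {\em subcritical} if $\Q(\vf)\geq\int W|\vf|^p\dx$ on $\core$ for some measurable $W\geq0$ which is not a.e.\ zero. Otherwise it is {\em critical}.

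A {\em null sequence} is a sequence of nonnegative $\vf_k\in\core$ such that $\Q(\vf_k)\to0$ and $M_B(\vf_k)=1$ for some fixed ball $B$. A {\em ground state} is a positive multiple of the limit, locally in measure, of a null sequence.
\end{definition}
By Lemma~\ref{approx}, nothing changes if null sequences are taken from $\T$. We use this without further comment.

\section{Picone identity and hidden convexity}\label{s3}
The identities in this section are known in substance; see \cite{AH} for the first and \cite{DS,BF} for the second. Put
$$D(\xi,\zeta):=F(\xi)-p\A(\zeta)\cdot\xi+(p-1)F(\zeta),\qquad L(\vf,f):=D(\nabla\vf,\vf\nabla f).$$
Since $D(\xi,\zeta)=F(\xi)-F(\zeta)-\nabla F(\zeta)\cdot(\xi-\zeta)$, we have $D\geq0$, with equality only if $\xi=\zeta$. For $\vf\geq0$, \eqref{holder} and Young's inequality give $L(\vf,f)\leq C\big(F(\nabla\vf)+\vf^pF(\nabla f)\big)$ and
\begin{align}
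|\nabla\vf|_\A&\leq C\big(L(\vf,f)^{1/p}+\vf|\nabla f|_\A\big),\label{grad}\\
\vf|\nabla f|_\A&\leq C\big(L(\vf,f)^{1/p}+|\nabla\vf|_\A\big),\label{grad2}
\end{align}
where $C=C(p)$.

\begin{proposition}
If $u=e^f$ is as in Definition~\ref{defsol}, then
\begin{equation}\label{picone}
\Q(\vf)=\int L(\vf,f)\dx+\langle\mu_u,\vf^p\rangle\qquad\forall\vf\in\T.
\end{equation}
\end{proposition}
\begin{proof}
Integrate $L(\vf,f)=F(\nabla\vf)-\A(\nabla f)\cdot\nabla(\vf^p)+(p-1)F(\nabla f)\vf^p$.
\end{proof}
If $u$ is a positive supersolution, then $\mu_u$ is a Radon measure, and both terms on the right of \eqref{picone} are nonnegative.

\begin{lemma}\label{hidden}
Let $\vf,\psi\in\T$, $\sigma=\vf\oplus\psi$, and $E(\vf,\psi):=F(\nabla\vf)+F(\nabla\psi)-F(\nabla\sigma)$. Then
$$\Q(\sigma)=\Q(\vf)+\Q(\psi)-\int E(\vf,\psi)\dx .$$
Moreover, $E(\vf,\psi)=L(\vf,\log\sigma)+L(\psi,\log\sigma)\geq0$ a.e.\ on $\{\sigma>0\}$, and $E(\vf,\psi)=0$ a.e.\ on $\{\sigma=0\}$.
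\end{lemma}
\begin{proof}
The potential terms cancel, because $\sigma^p=\vf^p+\psi^p$. On $\{\sigma>0\}$ the sum of the two Lagrangians equals $F(\nabla\vf)+F(\nabla\psi)-pF(\nabla\sigma)+(p-1)F(\nabla\sigma)$. On $\{\sigma=0\}$ all three gradients vanish a.e.
\end{proof}

\section{The Agmon--Allegretto--Piepenbrink theory}\label{s4}
For $0\leq m\in L^1(\Omega)$ define
$$J_m(\vf):=\Q(\vf)+\int\frac m{1+\vf}\dx\qquad\vf\in\T .$$
If $\Q\geq0$, then $J_m\geq0$, and the minimizing sequences of $J_0$ are exactly the sequences with $\Q(\vf_k)\to0$. The following compactness principle is our main tool.

\begin{proposition}\label{compact}
Let $\Q\geq0$, and let $\{\vf_k\}\subset\T$ be a minimizing sequence for $J_m$. Then a subsequence satisfies one of the following.
\begin{itemize}
\item[(a)] $\vf_k\to0$ a.e.\ in $\Omega$.
\item[(b)] $\vf_k\to\infty$ a.e.\ in $\Omega$.
\item[(c)] $\vf_k\to u$ and $\nabla\vf_k\to u\nabla f$ a.e.\ in $\Omega$, where $u=e^f$ is a positive supersolution of \eqref{eq}, and
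$$\mu_u\geq W_m:=\frac m{p\,u^{p-1}(1+u)^2}\in L^1_\loc(\Omega).$$
\end{itemize}
\end{proposition}

\begin{proof}
Choose positive $\delta_k\to0$ with $J_m(\vf_k)\leq\inf J_m+\delta_k$, and set $t_k=\delta_k^{1/(2p)}$. For $\psi\in\T$ let $\sigma_k=\vf_k\oplus t_k\psi$. Since $J_m(\sigma_k)\geq J_m(\vf_k)-t_k^{2p}$, Lemma~\ref{hidden} gives
\begin{equation}\label{key}
\int_{\{\psi>0\}}L(\psi,\log\sigma_k)\dx+\int\frac m{t_k^p}\Big(\frac1{1+\vf_k}-\frac1{1+\sigma_k}\Big)\dx\leq\Q(\psi)+t_k^p .
\end{equation}
Both integrands are nonnegative. We pass to subsequences without renaming them.

\medskip
\noindent{\bf Step 1.} Let $f_k=p^{-1}\log(\vf_k^p+t_k^p)$. Given a compact $K\subset\Omega$, take $\psi=1$ near $K$. Then \eqref{key} yields
\begin{equation}\label{log}
(p-1)\int_KF(\nabla f_k)\dx\leq\Q(\psi)+t_k^p .
\end{equation}
By \eqref{L1}, the gradients $\nabla f_k$ are bounded in $L^1_\loc$ and locally equi-integrable. Let $c_k$ be the mean of $f_k$ over a fixed ball. As $\Omega$ is connected, the Poincar\'e inequality and Rellich's theorem show that $f_k-c_k$ converges in $L^1_\loc$ and a.e.\ to a finite function. We may also assume that $c_k\to c\in[-\infty,\infty]$. If $c=-\infty$ we obtain (a), and if $c=\infty$ we obtain (b). From now on $c$ is finite. Thus $f_k\to f$ in $L^1_\loc$ and a.e., and $\vf_k\to u:=e^f\in(0,\infty)$ a.e.

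\medskip
\noindent{\bf Step 2.} Let $\xi_k=\nabla\vf_k/\vf_k$ where $\vf_k>0$, and $\xi_k=0$ elsewhere. We show that $\{\xi_k\}$ is locally Cauchy in measure. The function $s\mapsto(1+s^{1/p})^{-1}$ is convex. Evaluating $J_m$ at $2^{-1/p}(\vf_k\oplus\vf_l)$ and using Lemma~\ref{hidden}, we therefore get
\begin{equation}\label{cauchy}
\int E(\vf_k,\vf_l)\dx\leq\delta_k+\delta_l .
\end{equation}
Where $\vf_k\vf_l>0$, the integrand is the value at $(a,b,\xi,\zeta)=(\vf_k^p,\vf_l^p,\xi_k,\xi_l)$ of
$$aF(\xi)+bF(\zeta)-(a+b)F\Big(\frac{a\xi+b\zeta}{a+b}\Big).$$
Fix $0<\ve<1<R$. Let $\omega(x)$ be the minimum of this expression over the compact set
$$Z=\{a,b\in[R^{-1},R],\ \ |\xi|,|\zeta|\leq R,\ \ |\xi-\zeta|\geq\ve\}.$$
The function $\omega$ is measurable, and it is positive a.e.\ by strict convexity. Hence \eqref{cauchy} shows that the measure of $\{x\in K:(\vf_k^p,\vf_l^p,\xi_k,\xi_l)\in Z\}$ tends to $0$ as $k,l\to\infty$. On the other hand, $|\xi_k|\leq2|\nabla f_k|$ where $\vf_k\geq t_k$, so Step~1 implies
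$$\lim_{R\to\infty}\limsup_{k\to\infty}\big|\{x\in K:\ \vf_k^p\notin[R^{-1},R]\mbox{ or }|\xi_k|>R\}\big|=0 .$$
This proves the claim, and we may assume that $\xi_k\to\xi$ a.e.

Now $\nabla f_k=\vf_k^p(\vf_k^p+t_k^p)^{-1}\xi_k\to\xi$ a.e., and in $L^1_\loc$ by Vitali's theorem. So $f\in W^{1,1}_\loc(\Omega)$, $\nabla f=\xi$, and $\nabla\vf_k\to u\nabla f$ a.e. By \eqref{log} and Fatou's lemma, $F(\nabla f)\in L^1_\loc(\Omega)$.

\medskip
\noindent{\bf Step 3.} Let $\psi\in\T$ be arbitrary. Almost everywhere,
$$\nabla\log\sigma_k=\frac{\vf_k^{p-1}\nabla\vf_k+t_k^p\psi^{p-1}\nabla\psi}{\vf_k^p+t_k^p\psi^p}\to\nabla f .$$
By the mean value theorem for $s\mapsto(1+s^{1/p})^{-1}$, the second integrand in \eqref{key} tends a.e.\ to $W_m\psi^p$. Fatou's lemma gives
$$\int L(\psi,f)\dx+\int W_m\psi^p\dx\leq\Q(\psi).$$
Thus $W_m\in L^1_\loc(\Omega)$, and $\langle\mu_u-W_m,\psi^p\rangle\geq0$ by \eqref{picone}. Given $0\leq\rho\in\core$, choose $0\leq\eta\in\core$ with $\eta=1$ near the support of $\rho$, and take $\psi=(\rho+\ve\eta^p)^{1/p}\in\T$. Letting $\ve\to0$, we obtain $\mu_u\geq W_m$.
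\end{proof}

\begin{theorem}[AAP-type theorem]\label{aap}
Assume {\rm(A)}, {\rm(E)} and {\rm(V)}. Then $\Q\geq0$ if and only if \eqref{eq} has a positive supersolution.
\end{theorem}
\begin{proof}
A positive supersolution gives $\Q\geq0$ by \eqref{picone}. Conversely, let $\Q\geq0$, take $m\neq0$, and apply Proposition~\ref{compact} to a minimizing sequence of $J_m$. If $\eta\in\T$ and $\int m\eta\dx>0$, then
$$J_m(s\eta)=\int m\dx-s\int m\eta\dx+o(s)\qquad\mbox{as }s\downarrow0 .$$
So $\inf J_m<\int m\dx$, which excludes (a). In case (c) we are done. In case (b), $\Q(\vf_k)$ is bounded and $M_B(\vf_k)\to\infty$, so $\vf_k/M_B(\vf_k)$ is a null sequence. Apply Proposition~\ref{compact} to it with $m=0$. By \eqref{median}, only (c) can occur.
\end{proof}

\section{The Main Theorem}\label{s5}
The five parts of the following theorem correspond to those of \cite[Theorem~6.1]{PR}.

\begin{theorem}[Main Theorem]\label{main}
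Let $1<p<\infty$, assume {\rm(A)}, {\rm(E)} and {\rm(V)}, and let $\Q\geq0$. Then:
\begin{enumerate}
\item Every ground state is a positive supersolution of \eqref{eq}. It is a solution if and only if $V$ is diffuse. In particular, it is a solution if $V\in L^1_\loc(\Omega)$.
\item $\Q$ is critical if and only if it has a null sequence. In this case there is a measurable $W>0$ such that every null sequence converges in $L^p(\Omega,W\dx)$ to a ground state. If {\rm(E$_0$)} holds, $V$ is diffuse, and the ground state is continuous and positive everywhere, then some null sequence converges locally uniformly.
\item $\Q$ has a null sequence if and only if \eqref{eq} has a unique positive supersolution.
\item $\Q$ is subcritical if and only if $\Q_{V-W}\geq0$ for some $W\in L^1_\loc(\Omega)$ which is positive a.e.
\item If $\phi$ is a ground state, then there is a measurable $W>0$ with $\phi\in L^p(\Omega,W\dx)$ and the following property. Whenever $\int|\psi|^{p'}W^{1-p'}\dx<\infty$ and $\int\psi\phi\dx\neq0$, there is $C>0$ such that
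\begin{equation}\label{poincare}
\Q(\vf)+C\Big|\int\vf\psi\dx\Big|^p\geq C^{-1}\int W|\vf|^p\dx\qquad\forall\vf\in\core .
\end{equation}
\end{enumerate}
\end{theorem}

We need three lemmas, in all of which $\Q\geq0$.

\begin{lemma}\label{crit}
Suppose that $\Q$ has a null sequence. Then $\Q$ is critical, \eqref{eq} has a unique positive supersolution $\phi$, and every null sequence converges locally in measure to a positive multiple of $\phi$. The measure $\mu_\phi$ is singular with respect to Lebesgue measure, and it vanishes if and only if $V$ is diffuse.
\end{lemma}
\begin{proof}
Let $\{\vf_k\}$ be a null sequence. By Proposition~\ref{compact} and \eqref{median}, along a subsequence $\vf_k\to\phi$ and $\nabla\vf_k\to\phi\nabla f$ a.e., where $\phi=e^f$ is a positive supersolution with $M_B(\phi)=1$. If $e^g$ is any positive supersolution, then \eqref{picone} and Fatou's lemma give
$$\int\phi^pD(\nabla f,\nabla g)\dx\leq\liminf_{k\to\infty}\int L(\vf_k,g)\dx\leq\lim_{k\to\infty}\Q(\vf_k)=0 .$$
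Hence $\nabla f=\nabla g$, which proves uniqueness. Together with $M_B(\phi)=1$, this shows that the limit is independent of the subsequence. So the whole sequence converges locally in measure.

If $W\geq0$ and $\int W\vf_k^p\dx\leq\Q(\vf_k)$, then $W=0$ a.e.\ by Fatou's lemma. Thus $\Q$ is critical. By \eqref{picone}, the same argument applies to the density of the absolutely continuous part of $\mu_\phi$.

If $\mu_\phi=0$, then $V=(p-1)F(\nabla f)+\dive\A(\nabla f)$ is diffuse by \eqref{holder}. Conversely, let $V$ be diffuse. Then $\mu_\phi$ is diffuse too. Choose positive $\tau_k\to0$ with $\Q(\vf_k)/\tau_k\to0$, and put $y_k=\vf_k^p/(\vf_k^p+\tau_k)\in C^1_0(\Omega)$. Then $0\leq y_k\leq1$ and $y_k\to1$ locally in measure. By \eqref{grad},
$$|\nabla y_k|_\A=\frac{p\tau_k\vf_k^{p-1}}{(\vf_k^p+\tau_k)^2}|\nabla\vf_k|_\A\leq C\Big(\frac{L(\vf_k,f)}{\tau_k}\Big)^{1/p}+C(1-y_k)|\nabla f|_\A,$$
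which tends to $0$ in $L^p_\loc$. Since $\mu_\phi$ is diffuse, it follows that $\langle\mu_\phi,\eta y_k\rangle\to\langle\mu_\phi,\eta\rangle$ for $0\leq\eta\in\core$. But \eqref{picone} gives $0\leq\langle\mu_\phi,\eta y_k\rangle\leq\|\eta\|_\infty\Q(\vf_k)/\tau_k\to0$. Hence $\mu_\phi=0$.
\end{proof}

\begin{lemma}\label{subcrit}
Suppose that $\Q$ has no null sequence, and let $0\leq m\in L^1(\Omega)$, $m\neq0$. Then case {\rm(c)} of Proposition~\ref{compact} occurs, $\Q_{V-W_m}\geq0$, and $u$ is a ground state of $\Q_{V-W_m}$. The absolutely continuous part of $\mu_u$ is $W_m\dx$, and $\mu_u=W_m$ if $V$ is diffuse.
\end{lemma}
\begin{proof}
We saw in the proof of Theorem~\ref{aap} that (a) is impossible and that (b) produces a null sequence. So (c) holds, and $\Q_{V-W_m}\geq0$ by \eqref{picone}. By dominated convergence, $\ell:=\lim\Q(\vf_k)$ exists, and
$$\lim_{k\to\infty}J_m(s\vf_k)=s^p\ell+\int\frac m{1+su}\dx\qquad\forall s>0 .$$
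This function of $s$ is minimal at $s=1$. Differentiating, we find $\ell=\int W_mu^p\dx$. Fatou's lemma now gives
$$0\leq\limsup_{k\to\infty}\Q_{V-W_m}(\vf_k)\leq\ell-\int W_mu^p\dx=0 .$$
By \eqref{median}, $u$ is a ground state of $\Q_{V-W_m}$. The last two assertions follow from Lemma~\ref{crit} applied to this functional.
\end{proof}

The next lemma takes the place of the local Poincar\'e inequalities used in \cite{PT,PR}. Its proof combines Gronwall's inequality with the Euclidean case of the segment inequality of Cheeger and Colding \cite{CC}.

\begin{lemma}\label{segment}
Fix a ball $B_0$.
\begin{itemize}
\item[(i)] For every ball $B$ there is $C_B$ such that $M_B(\vf)^p\leq C_B\big(M_{B_0}(\vf)^p+\Q(\vf)\big)$ on $\T$.
\item[(ii)] There are measurable functions $W>0$ and $h\geq0$, with $\int h\dx\leq1$, such that each $\vf\in\T$ satisfies
$$W\vf^p\leq h\,M_{B_0}(\vf)^p+e_\vf\quad\mbox{a.e.}$$
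for some $e_\vf\geq0$ with $\int e_\vf\dx\leq\Q(\vf)$. In particular,
\begin{equation}\label{WM}
\int W\vf^p\dx\leq M_{B_0}(\vf)^p+\Q(\vf)\qquad\forall\vf\in\T .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
If (i) failed, there would be $\vf_k\in\T$ with $M_B(\vf_k)=1$, $M_{B_0}(\vf_k)\to0$ and $\Q(\vf_k)\to0$. By \eqref{median}, this is incompatible with each case of Proposition~\ref{compact}.

We turn to (ii). Let $e^f$ be a positive supersolution, and let $B$ be a ball. For a Borel function $v\geq0$ and $x,y\in B$ put $\I v(x,y)=\int_0^1v(sx+(1-s)y)\,\mathrm{d}s$. Integrating first in $x$ if $s\geq1/2$, and first in $y$ if $s<1/2$, we get
\begin{equation}\label{seg}
\int_B\int_B\I v\dx\dy\leq2^n|B|\int_Bv\dx .
\end{equation}
In particular, almost every segment meets a given null set in a set of zero length.

Let $g=\theta^{-1/p}|\nabla f|_\A$, which is in $L^1(B)$ by H\"older's inequality. For $\vf\in\T$ write $L=L(\vf,f)$. By \eqref{grad}, $|\nabla\vf|\leq C\theta^{-1/p}L^{1/p}+Cg\vf$. Gronwall's and H\"older's inequalities on the segment from $y$ to $x$ give, for a.e.\ $(x,y)$,
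$$\vf(x)\leq e^{C\I g}\Big(\vf(y)+C\big(\I\theta^{-1/(p-1)}\big)^{1/p'}(\I L)^{1/p}\Big),$$
with $C=C(p,B)$. By \eqref{seg}, $\I g$ and $\I\theta^{-1/(p-1)}$ are finite a.e. So there is a measurable function $H>0$ on $B\times B$, independent of $\vf$, such that
\begin{equation}\label{pair}
H(x,y)\vf(x)^p\leq\vf(y)^p+\I L(x,y)\qquad\mbox{for a.e.\ }(x,y).
\end{equation}
Let $\kappa(x)$ be the largest of the numbers $1,\frac12,\frac13,\dots$ for which $|\{y\in B:H(x,y)<\kappa(x)\}|\leq|B|/4$. The set of $y\in B$ with $H(x,y)\geq\kappa(x)$ and $\vf(y)\leq M_B(\vf)$ has measure at least $|B|/4$. Integrate \eqref{pair} over this set and divide by $2^n|B|$. With $w_B=2^{-n-2}\kappa$ we obtain
$$w_B\vf^p\leq M_B(\vf)^p+e_B\quad\mbox{a.e.\ in }B,\qquad e_B(x):=\frac1{2^n|B|}\int_B\I L(x,y)\dy .$$
By \eqref{seg} and \eqref{picone}, $\int_Be_B\dx\leq\Q(\vf)$.

Extend $w_B$ and $e_B$ by zero. Cover $\Omega$ by balls $B_1,B_2,\dots$, and choose $\ve_i>0$ with $\sum\ve_i(1+C_{B_i}|B_i|)\leq1$. By (i), assertion (ii) holds with
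$$W=\sum\ve_iw_{B_i},\qquad h=\sum\ve_iC_{B_i}\mathbf 1_{B_i},\qquad e_\vf=h\,\Q(\vf)+\sum\ve_ie_{B_i}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{crit} gives part~(1). It also shows that a null sequence implies criticality and uniqueness. Suppose that there is no null sequence. Lemma~\ref{subcrit} with $m>0$ gives $\Q_{V-W_m}\geq0$ with $W_m>0$ a.e., so $\Q$ is subcritical. Two functions $m$ with disjoint supports give positive supersolutions with different measures $\mu_u$, and these supersolutions are not proportional. This proves (3), (4), and the equivalence in (2).

Let $W$ be as in Lemma~\ref{segment}, and let $\{\vf_k\}$ be a null sequence with limit $\phi=e^f$. The medians $M_{B_0}(\vf_k)$ are bounded, so $W\phi^p\in L^1(\Omega)$ by \eqref{WM} and Fatou's lemma. Moreover, $W|\vf_k-\phi|^p\leq W\phi^p+Ch+e_{\vf_k}$, and $e_{\vf_k}\to0$ in $L^1(\Omega)$. By dominated convergence, $\vf_k\to\phi$ in $L^p(\Omega,W\dx)$.

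Under the additional hypotheses of (2) we have $\phi\in W^{1,p}_\loc(\Omega)$, and $\Q=\int L(\cdot,f)\dx$ on $\T$. Let $\eta\in\core$, $0\leq\eta\leq1$, be equal to $1$ on a given compact set $K$, and put
$$\chi_k=\min\big\{\phi,\max\{2\vf_k,\eta\phi\}\big\}\in W^{1,p}(\Omega)\cap C_0(\Omega).$$
Then $\chi_k=\phi$ on $K\cup\{2\vf_k\geq\phi\}$. Since $L(\phi,f)=0$,
$$\int L(\chi_k,f)\dx\leq2^p\Q(\vf_k)+\int_{\{2\vf_k<\phi\}}L(\eta\phi,f)\dx\to0 .$$
The mollifications of $\chi_k$ converge to it uniformly and in $W^{1,p}$, so their energies tend to $\int L(\chi_k,f)\dx$. Exhausting $\Omega$ by compact sets and normalizing, we obtain a null sequence which converges locally uniformly. This completes the proof of (2).

We prove (5) for any $W>0$ satisfying \eqref{WM}. As above, $\phi\in L^p(\Omega,W\dx)$. It suffices to show that
$$M_{B_0}(\vf)^p\leq C\Big(\Q(\vf)+\Big|\int\vf\psi\dx\Big|^p\Big)\qquad\forall\vf\in\core .$$
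Otherwise there are $\vf_k\in\core$, possibly changing sign, with $M_{B_0}(\vf_k)=1$, $\Q(\vf_k)\to0$ and $\int\vf_k\psi\dx\to0$. Then $\Q(\vf_k^\pm)\to0$ and $M_{B_0}(\vf_k^\pm)\leq1$. By Proposition~\ref{compact} and uniqueness, along a subsequence both $\vf_k^+$ and $\vf_k^-$ converge a.e.\ to nonnegative multiples of $\phi$. So $\vf_k\to c\phi$ a.e., and $c\neq0$ by \eqref{median}. By \eqref{WM} the sequence is bounded in $L^p(\Omega,W\dx)$, and therefore converges to $c\phi$ weakly in this space. Hence $\int\vf_k\psi\dx\to c\int\phi\psi\dx\neq0$, a contradiction.
\end{proof}

\begin{corollary}\label{local}
Let $V$ be diffuse. Then $\Q\geq0$ if and only if \eqref{eq} has a positive solution in every subdomain $\Omega'\Subset\Omega$.
\end{corollary}
\begin{proof}
If $\Q\geq0$, use the ground state in the critical case, and Lemma~\ref{subcrit} with $m=0$ on $\Omega'$ in the subcritical case. The converse follows from \eqref{picone}.
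\end{proof}

\section{Continuous weights}\label{s6}
We now return to the classical formulation. Consider the following condition.
\begin{itemize}
\item[(B)] Each point of $\Omega$ has a neighborhood $U$ such that, for some $c>0$,
$$c\int|\nabla\vf|^p\dx\leq\Q(\vf)\leq c^{-1}\int|\nabla\vf|^p\dx\qquad\forall\vf\in C_0^\infty(U).$$
\end{itemize}
Under (E$_0$), Sobolev's inequality gives (B) for $V\in L^{n/p}_\loc(\Omega)$ if $p<n$. Condition (B) also holds for the form bounded distributions of \cite{JMV}, with any upper form bound $\lambda<1$.

\begin{theorem}\label{classical}
Assume {\rm(A)}, {\rm(E$_0$)} and {\rm(V)}, and let $\Q\geq0$. Suppose that either $p\geq n$ or {\rm(B)} holds. Then:
\begin{enumerate}
\item The weights in parts (4) and (5) of Theorem~\ref{main} can be chosen continuous and strictly positive. In particular, \eqref{poincare} holds for every $\psi\in\core$ with $\int\psi\phi\dx\neq0$.
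\item Null sequences converge in $L^p_\loc(\Omega)$. Up to factors with a positive limit, they are the sequences of nonnegative $\vf_k\in\core$ with $\Q(\vf_k)\to0$ and $\int_S\vf_k^p\dx=1$, where $S\Subset\Omega$ is any fixed nonempty open set.
\item Under {\rm(B)}, ground states belong to $W^{1,p}_\loc(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{localest}
Under the hypotheses of Theorem~\ref{classical}, there is $q>p$ such that every point of $\Omega$ is the center of a ball $B$ with
$$\|\vf\|^p_{L^q(\frac12B)}\leq C\big(M_B(\vf)^p+\Q(\vf)\big)\qquad\forall\vf\in\T.$$
Under {\rm(B)}, the same bound holds for $\|\vf\|^p_{W^{1,p}(\frac12B)}$.
\end{lemma}
\begin{proof}
Let $e^f$ be a positive supersolution, so that $f\in W^{1,p}_\loc(\Omega)$. By homogeneity we may assume that $M_B(\vf)^p+\Q(\vf)\leq1$. Then $L:=L(\vf,f)$ satisfies $\int L\dx\leq1$.

Assume first that $p\geq n$. Let $q=2p$ and $1/r=1/q+1/n$, so that $1<r<n$. The Sobolev--Poincar\'e inequality and \eqref{grad} give
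$$\|\vf-M_B(\vf)\|_{L^q(B)}\leq C\|\nabla\vf\|_{L^r(B)}\leq C\|L^{1/p}\|_{L^r(B)}+C\|\nabla f\|_{L^n(B)}\|\vf\|_{L^q(B)},$$
where $C$ stays bounded as $B$ shrinks. For small $B$ the last term can be absorbed, which proves the estimate.

Assume now (B), and let $2B\Subset U$. By \eqref{grad2}, \eqref{picone}, the upper bound in (B), and density,
\begin{equation}\label{form}
\int|z|^p|\nabla f|^p\dx\leq C\int|\nabla z|^p\dx\qquad\forall z\in W^{1,p}_0(2B).
\end{equation}

\noindent{\bf Step 1.} We bound a small power of $\vf$. Let $v=(1+\vf)^s$ with $0<s<1$, so that $M_B(v)\leq2$. Apply \eqref{form} to an extension of $v|_B$, and use the Poincar\'e inequality. This gives
$$\int_Bv^p\big(1+|\nabla f|^p\big)\dx\leq C\|v\|^p_{W^{1,p}(B)}\leq C\Big(1+\int_B|\nabla v|^p\dx\Big).$$
By \eqref{grad}, $|\nabla v|\leq Cs(L^{1/p}+v|\nabla f|)$. Hence $\int_B|\nabla v|^p\dx\leq Cs^p(1+\int_B|\nabla v|^p\dx)$, with $C$ independent of $s$ and $\vf$. Fixing $s$ small, we conclude that
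\begin{equation}\label{small}
\int_B\vf^{sp}\dx\leq C .
\end{equation}

\noindent{\bf Step 2.} Choose $q>p$ with $W^{1,p}_0(B)\subset L^q(B)$, and an integer $N\geq q/((q-p)s)$. Take $\eta\in C_0^\infty(B)$ with $0\leq\eta\leq1$ and $\eta=1$ on $\frac12B$. Put $\zeta=\eta^N$ and $z=\zeta\vf\in\T$. By convexity of $F$,
$$L(z,f)-\zeta^pL=F(\nabla z)-F(\nabla z-\vf\nabla\zeta)-p\vf\A(z\nabla f)\cdot\nabla\zeta\leq p\vf\big(\A(\nabla z)-\A(z\nabla f)\big)\cdot\nabla\zeta .$$
The lower bound in (B) applies to $z$, by the proof of Lemma~\ref{approx}. Together with \eqref{picone}, it gives
$$c\int|\nabla z|^p\dx\leq\Q(z)\leq\Q(\vf)+C\int\vf|\nabla\zeta|\big(|\nabla z|+z|\nabla f|\big)^{p-1}\dx .$$
By Young's inequality and \eqref{form}, and then by H\"older's inequality,
$$\|\nabla z\|_p^p\leq C+C\int_Bz^{p(1-1/N)}\vf^{p/N}\dx\leq C+C\|z\|_q^{p(1-1/N)}\Big(\int_B\vf^{pr/N}\dx\Big)^{1/r},$$
where now $1/r=1-(1-1/N)p/q$. Since $r\leq q/(q-p)$, we have $r/N\leq s$, and the last integral is bounded by \eqref{small}. Sobolev's inequality then yields $\|\nabla z\|_p^p\leq C+C\|\nabla z\|_p^{p(1-1/N)}$. So $z$ is bounded in $W^{1,p}_0(B)$ and in $L^q(B)$.
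\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
By Lemmas \ref{localest} and \ref{segment}(i), for each open $S\Subset\Omega$,
\begin{equation}\label{Lq}
\|\vf\|^p_{L^q(S)}\leq C_S\big(M_{B_0}(\vf)^p+\Q(\vf)\big)\qquad\forall\vf\in\T .
\end{equation}
Under (B) the same holds for the $W^{1,p}(S)$ norm, which gives (3). Let $\{\chi_i\}\subset\core$ be a locally finite partition of unity. For small $\ve_i>0$, the continuous positive function $W=\sum\ve_i\chi_i$ satisfies \eqref{WM}. This is all that the proof of \eqref{poincare} required. If $\Q$ is subcritical, then it has no null sequence, so $M_{B_0}(\vf)^p\leq C\Q(\vf)$ on $\T$. Hence $\Q_{V-cW}\geq0$ for some $c>0$, and (1) follows.

A null sequence converges locally in measure and is bounded in $L^q_\loc$, so it converges in $L^p_\loc$. In particular, $\int_S\vf_k^p\dx$ has a positive limit. Conversely, if $\Q(\vf_k)\to0$ and $\int_S\vf_k^p\dx=1$, then $\liminf M_{B_0}(\vf_k)>0$ by \eqref{Lq}. So $\vf_k/M_{B_0}(\vf_k)$ is a null sequence for large $k$. This proves (2).
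\end{proof}

Let $M^q_\loc(p;\Omega)$ be the local Morrey class of \cite{PP,HPR}. For $p<n$ it is defined by the locally uniform bound $\int_{B_r(y)}|V|\dx\leq Cr^{n-n/q}$ with $q>n/p$. For $p=n$ the bound is $C|\log r|^{-q(n-1)/n}$ for small $r$, with $q>n$. For $p>n$ the class is $L^1_\loc(\Omega)$. In all cases it contains $L^\infty_\loc(\Omega)$.

\begin{corollary}\label{morrey}
Let $1<p<\infty$, assume {\rm(A)} and {\rm(E$_0$)}, and let $V\in M^q_\loc(p;\Omega)$ with $\Q\geq0$. Then all five assertions of {\rm\cite[Theorem~6.1]{PR}} hold, with weak (super)solutions, continuous weights and $L^p$-normalized null sequences as defined there.
\end{corollary}
\begin{proof}
We use two known facts \cite[Sections 2 and 3]{HPR}. First, for $\Omega'\Subset\Omega$ and $\delta>0$, the Morrey--Adams inequality $\int|V||\vf|^p\dx\leq\delta\|\nabla\vf\|_p^p+C_\delta\|\vf\|_p^p$ holds on $W^{1,p}_0(\Omega')$. Second, weak solutions are continuous, and nonzero nonnegative weak supersolutions are locally bounded away from zero.

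The first fact gives (B) on small balls. It also shows that Lemma~\ref{weak} applies to every nonzero nonnegative $u\in W^{1,p}_\loc(\Omega)$. By Theorems \ref{main} and \ref{classical}, a ground state is therefore a weak solution, and by the second fact it is continuous and positive.

These theorems now give everything except the existence of two nonproportional {\em continuous} weak supersolutions in the subcritical case. Take $m$ bounded in Lemma~\ref{subcrit}. The minimizing sequence has bounded medians and energies, so $u\in W^{1,p}_\loc(\Omega)$ by Lemma~\ref{localest}. Thus $u$ is a weak supersolution, and it is locally bounded away from zero. Hence $W_m\in L^\infty_\loc(\Omega)$. As $u$ solves the equation with the Morrey potential $V-W_m$, it is continuous. Two choices of $m$ with disjoint supports finish the proof.
\end{proof}

\section{Sharpness}\label{s7}
The first example shows that for every $p<n$, condition (B) cannot be omitted from Theorem~\ref{classical}. It also shows that Corollary~\ref{morrey} fails at the endpoint $q=n/p$. In both examples $\Omega=\R^n$, and $0\leq\zeta\in C_0^\infty(B_2(0))$ equals $1$ on $B_1(0)$.

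\begin{example}\label{ex1}
Let $1<p<n$, $F=|\xi|^p$ and $\gamma>n$. Put $x_j=2^{-j}e_1$ for $j\geq1$. Choose successively radii such that
$$\rho_j\leq2^{-j-3},\qquad\rho_{j+1}\leq r_j<\rho_j/8,\qquad\big(\rho_j/(4r_j)\big)^\gamma|B_{r_j}|\geq1 .$$
The balls $B_{2\rho_j}(x_j)$ are disjoint and lie in $B_1(0)$. Take smooth functions $0\leq\chi_j\leq1$, supported in $[r_j,\rho_j]$ and equal to $1$ on $[2r_j,\rho_j/2]$, with $|\chi_j'(s)|\leq C/s$. Take also a smooth $0\leq\chi_0\leq1$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Define
$$f_0(x)=-\gamma\int_0^{|x|}\chi_0(s)^{\frac1{p-1}}\frac{\mathrm{d}s}s,\qquad f_j(x)=\gamma\int_{|x-x_j|}^\infty\chi_j(s)^{\frac1{p-1}}\frac{\mathrm{d}s}s,\qquad f=\sum_{j\geq0}f_j .$$
The supports are disjoint, and $\int|\nabla f_j|^p\dx\leq C\rho_j^{n-p}$ for $j\geq1$. So $f\in W^{1,p}_\loc(\R^n)$.

Let $V=\Delta_pf+(p-1)|\nabla f|^p$. It is the $L^1_\loc$-convergent sum of the corresponding expressions for the $f_j$. We have $|V|\leq C|x-x_j|^{-p}$ for $r_j\leq|x-x_j|\leq\rho_j$, $|V|\leq C|x|^{-p}$ for $|x|\geq1$, and $V=0$ elsewhere. These ranges of radii do not overlap, so $|\{|V|>t\}|\leq Ct^{-n/p}$. That is, $V\in L^{n/p,\infty}(\R^n)$.

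By construction $e^f$ is a positive solution, and $\Q=\int L(\cdot,f)\dx\geq0$. The functions $\vf_k=\zeta(x/k)\exp(f_0+\dots+f_k)\in\T$ tend a.e.\ to $e^f$, and
$$\Q(\vf_k)\leq C\sum_{j>k}\rho_j^{n-p}+Ck^{n-p-\gamma p}\to0 .$$
So $\Q$ is critical with ground state $e^f$. Since $\int_{B_{r_j}(x_j)}e^f\dx\geq1$ for all $j$, {\em the ground state is not locally integrable}.

Now let $0\leq W_0\in C_0^\infty(\{|x|>1\})$, $W_0\neq0$. Then $\Q_{V+W_0}(\vf)\geq\int W_0|\vf|^p\dx$, so $\Q_{V+W_0}$ is subcritical even in the sense of \cite{PR}. But $\psi_j=\zeta((x-x_j)/\rho_j)e^{f_j}$ satisfies
$$\Q_{V+W_0}(\psi_j)\leq C\rho_j^{n-p}\to0,\qquad\int_{B_1(0)}\psi_j^p\dx\geq1 .$$
Thus {\em this subcritical functional has an $L^p$-normalized null sequence, and has no strictly positive continuous weight}.
\end{example}

Local integrability of $\sup_{|\xi|=1}F(\cdot,\xi)$ is necessary for $\Q$ to be finite on $\core$. The other exponent in (E) is optimal as well.

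\begin{example}
Let $F=\theta|\xi|^p$ with $\theta=|x_1|^{p-1}e^{-|x|}$, and let $V=\mathbf 1_{\{x_1>0\}}$. Then $\theta^{-s}\in L^1_\loc(\R^n)$ for every $0<s<1/(p-1)$, and $\Q$ is subcritical, with weight $V$. Let $h_k(t)$ equal $0$ for $t\leq k^{-2}$, $1$ for $t\geq k^{-1}$, and $\log(k^2t)/\log k$ in between. The Lipschitz functions $\vf_k=\zeta(x/k)h_k(-x_1)$ satisfy
$$\Q(\vf_k)\leq C(\log k)^{1-p}+Ck^{-p}\to0,\qquad\vf_k\to\mathbf 1_{\{x_1<0\}}\mbox{ a.e.}$$
After mollification they form a null sequence, and every admissible weight vanishes a.e.\ on $\{x_1<0\}$. So parts (2) and (4) of Theorem~\ref{main} fail.
\end{example}

In the subcritical case we have constructed positive solutions only on proper subdomains (Corollary~\ref{local}). The following question is not settled here.

\begin{problem}
Let $V$ be diffuse and $\Q$ subcritical. Does \eqref{eq} always have a positive solution in all of $\Omega$, in the sense of Definition~\ref{defsol}?
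\end{problem}

\end{document}
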